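\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qq}{\mathbb{Q}}
\renewcommand{\ss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RH}{\mathsf{RH}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\FZ}{\mathsf{FZ}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
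\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title{The Gorenstein property up to codimension three for compact type moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the pairing $\R^i(\M_{g,n}^{\ct})\times\R^{2g-3+n-i}(\M_{g,n}^{\ct})\to\qq$ is perfect for $i\leq 3$ and all $(g,n)$, as conjectured by Canning, Larson, and Schmitt. The bound is optimal. For $g\geq2$ and $2g+n\geq12$, where they showed that the tautological ring is not Gorenstein, we determine the degrees in which perfectness fails, except for $i=4$ when $g\geq7$. We also prove that the $3$-spin relations on $\M_{g,n}^{\ct}$ are complete in codimension at most $3$, and in codimension $4$ when $g\geq56$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The tautological ring}
Let $\M_{g,n}^{\ct}\subset\Mb_{g,n}$ be the moduli space of complex stable curves whose dual graph is a tree. A stable tree $\Gamma$ determines a gluing map
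\[
\xi_\Gamma:\M_\Gamma^{\ct}=\prod_v\M^{\ct}_{g(v),n(v)}\to\M_{g,n}^{\ct}.
\]
The \emph{tautological ring} $\R^*(\M_{g,n}^{\ct})$ is spanned, inside the rational Chow ring, by the decorated strata $\xi_{\Gamma*}\gamma$, where $\gamma$ is a monomial in $\psi$ and $\kappa$ classes. Its image in cohomology is $\RH^{2*}(\M_{g,n}^{\ct})$. The formal span of the decorated strata is the \emph{strata algebra}.

\subsection{The Gorenstein property}
Put $N=2g-3+n$. The group $\R^N(\M_{g,n}^{\ct})$ is one dimensional \cite{FP}, and the tautological ring is \emph{Gorenstein} if all the pairings
\begin{equation}\label{pairing}
\R^i(\M_{g,n}^{\ct})\times\R^{N-i}(\M_{g,n}^{\ct})\to\qq,\qquad(\alpha,\beta)\mapsto\int_{\Mb_{g,n}}\overline\alpha\cdot\overline\beta\cdot\lambda_g
\end{equation}
are perfect. This holds in genus $0$ and $1$ \cite{Keel,Tavakol}. Petersen showed that it fails for $g=2$ and $n\geq8$ \cite{Petersen}. Canning, Larson, and Schmitt showed that it fails whenever $g\geq2$ and $2g+n\geq12$ \cite[Theorem 1]{CLS}. Our first theorem refines theirs degree by degree.

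\begin{thm}\label{degrees}
Let $g\geq2$, $2g+n\geq12$, and $0\leq i\leq N/2$. If $g\geq7$, assume $i\neq4$. Then the pairing \eqref{pairing} is perfect if and only if $i\leq3$. The same holds in cohomology.
\end{thm}

The failures in Theorem \ref{degrees} are deduced quickly from the examples in \cite{CLS,Petersen}. The work lies in the other direction.

\begin{thm}\label{perfect}
For $i\leq3$ and all $(g,n)$, the pairing \eqref{pairing} is perfect, in Chow and in cohomology.
\end{thm}

Theorem \ref{perfect} is the first assertion of \cite[Conjecture 3]{CLS}. That paper proves it for $i\leq1$, and verifies it by computer for finitely many $(g,n)$ with $g\geq2$. Those verifications are the base cases of our induction, and no further computer calculation is used.

The second assertion of the conjecture is that for $i=4$ the pairing has rank $\dim\R^4(\M_{g,n}^{\ct})$. We prove it in large genus and reduce the rest to a finite problem.

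\begin{thm}\label{four}
For $i=4$, $g\geq56$, and all $n$, the pairing \eqref{pairing} has rank $\dim\R^4(\M_{g,n}^{\ct})$. If the same is true whenever $g\leq55$ and $n\leq8$, then it is true for all $(g,n)$.
\end{thm}

We do not settle these finitely many cases. We also do not decide whether the pairing for $i=4$ is perfect for all $g\geq7$.

\subsection{Pixton's conjecture}
Let $\R^*_{\FZ}(\M_{g,n}^{\ct})$ be the quotient of the strata algebra by the $3$-spin relations, which were proposed by Pixton \cite{Pixton} and proven in \cite{PPZ,Janda}. Pixton conjectured that there are no other relations. On $\Mb_{2,14}$ this is now known to be false in cohomology \cite{CKPPPS}. For compact type moduli it holds in codimension $1$ \cite[Theorem 6]{CLS}. The cohomological relations of codimension $2$ on $\Mb_{g,n}$ were described by Polito \cite{Polito}.

\begin{thm}\label{pixton}
If $i\leq3$, or if $i=4$ and $g\geq56$, then
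\[
\R^i_{\FZ}(\M_{g,n}^{\ct})=\R^i(\M_{g,n}^{\ct})=\RH^{2i}(\M_{g,n}^{\ct}).
\]
\end{thm}

\subsection{Elliptic tails and markings}
The proof for $i=1$ in \cite{CLS} is an induction on the genus. It rests on the exactness of a three term complex, formed by restricting to curves with one and two elliptic tails. We use the same induction, but without explicit bases and without proving exactness in every genus. We extend the complex to all numbers of tails, and use the shape of the $3$-spin relations to bound its first cohomology by a polynomial in $n$. A minimal counterexample with $m$ markings would produce $\binom nm$ independent counterexamples with $n$ markings. The bound therefore forces $m$ into the range checked in \cite{CLS}.

This use of polynomial growth is familiar from representation stability \cite{CEF}. In genus at most $4$ we also need local systems, following \cite{Petersen,PTY}.

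\subsection*{Plan of the paper}
Section \ref{prelim} collects known results. Section \ref{boundary} studies relations among boundary classes, and Section \ref{tails} bounds the cohomology of the elliptic tail complex. Sections \ref{large} and \ref{markings} treat large $g$ and large $n$. Theorems \ref{perfect}, \ref{four}, and \ref{pixton} are proven in Section \ref{proofs}, and Theorem \ref{degrees} in Section \ref{failure}.

\section{Known cases and the \texorpdfstring{$3$}{3}-spin relations}\label{prelim}
\subsection{The kernels of the pairing}
Tautological groups of $\M_\Gamma^{\ct}$ always mean tensor products over the vertices. We write $\pi_j$ for the map forgetting the marking $j$, and
\[
\varphi:\M_{g-1,n+1}^{\ct}\times\M_{1,1}\to\M_{g,n}^{\ct}
\]
for the map attaching an elliptic tail. Since $\R_{\FZ}^*(\M_{1,1})=\qq$, we usually omit the second factor. Products, pullbacks, and pushforwards along gluing and forgetful maps are defined on $\R^*_{\FZ}$ and obey the usual formal rules \cite{Pixton}. In particular $\pi^*$ is injective, because $\pi_*(\psi_{n+1}\pi^*\alpha)=(2g-2+n)\alpha$.

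As in \cite{CLS}, a class is \emph{invisible} if it pairs to zero with all tautological classes; we allow the zero class. The operations above preserve invisibility. Let
\[
\K^i_{g,n}\subset\R^i_{\FZ}(\M_{g,n}^{\ct}),\qquad\L^i_{g,n}\subset\R^{N-i}(\M_{g,n}^{\ct})
\]
be the spaces of invisible classes. We write $\K^i=0$ if $\K^i_{g,n}=0$ for all $(g,n)$, and likewise for $\L^i$.

\begin{thm}[{\cite[Theorems 2, 4, 6, 7 and Corollary 12]{CLS}}]\label{known}
We have $\K^i_{g,n}=\L^i_{g,n}=0$ if $i\leq1$ or $g\leq1$. The same holds for $i\leq3$ when $g=2,3,4,5,6,7$ and $n\leq6,5,3,2,0,0$, respectively.
\end{thm}

For $\K^i$, the second statement is what the proofs in \cite{CLS} establish: for the largest listed $n$, the rank of the pairing equals the upper bound given by the $3$-spin relations. Smaller $n$ follow from the injectivity of $\pi^*$.

We also use the description of $\R^1$ in \cite[Theorem 2.2]{AC}. The boundary divisors span it in genus $0$ and are independent in positive genus. In genus $2$ they form a basis together with the $\psi$ classes.

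\subsection{The \texorpdfstring{$3$}{3}-spin relations}
Let $\S^d_{g,n}$ be the degree $d$ part of the strata algebra, with all decorations of positive degree on vertices of type $(1,1)$ set to zero. We recall the relations in the notation of \cite{PPZ}. There are power series
\[
B_0=1-60T+27720T^2-\cdots,\qquad B_1=1+84T-32760T^2+\cdots,\qquad B_{a+3}=TB_a.
\]
Write $\log B_0=\sum b_kT^k$. For a vector $a$ of nonnegative integers not congruent to $2$ modulo $3$, let $\Omega^d_g(a)$ be the degree $d$ part of
\begin{equation}\label{formula}
\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big[\prod_ve^{-\sum b_k\zeta_v^k\kappa_k}\prod_{j=1}^n\zeta_{v(j)}^{a_j}B_{a_j}(\zeta_{v(j)}\psi_j)\prod_e\Delta_e\Big]_{\prod\zeta_v^{g(v)-1}}.
\end{equation}
Here $\zeta_v^2=1$, the bracket extracts a coefficient, and the edge factor begins
\[
\Delta_e=(60\zeta\zeta'-84)+(32760\zeta-27720\zeta')\psi+(32760\zeta'-27720\zeta)\psi'+\cdots.
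\]
For a partition $\sigma$ with $\ell$ parts, none congruent to $2$ modulo $3$, let $\Omega^d_g(a;\sigma)$ be the forgetful pushforward of $\Omega_g^{d+\ell}(a,\sigma_1+3,\dots,\sigma_\ell+3)$. It is a relation when
\begin{equation}\label{range}
|a|+|\sigma|\leq3d-g-1,
\end{equation}
and it is identically zero unless both sides have the same parity. From now on, $\Omega$ denotes a class satisfying \eqref{range}. The kernel $\I^d_{g,n}$ of $\S^d_{g,n}\to\R^d_{\FZ}(\M_{g,n}^{\ct})$ is spanned by inserting some $\Omega$ at one vertex of a tree and decorating the other vertices.

Two properties will be used. First, raising $a_j$ by $3$ and $d$ by $1$ multiplies $\Omega$ by $\psi_j$. Second,
\begin{equation}\label{restrict}
\varphi^*\Omega^d_g(a;\sigma)=\Omega^d_{g-1}(a,1;\sigma)+\sum_{b\in\{0,1\},\ \sigma'\subsetneq\sigma}c_{b,\sigma'}\,\Omega^d_{g-1}(a,b;\sigma')
\end{equation}
for some constants $c_{b,\sigma'}$. For $\sigma=\emptyset$ this is the splitting axiom of the $3$-spin theory. In general, the additional terms arise when some of the forgotten points lie on the elliptic tail.

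\subsection{Cycles without elliptic tails}
By \cite[Proposition 2]{FP}, the tautological ring is spanned by strata whose decoration $\gamma_v$ has degree $0$ at vertices of genus $0$, and degree at most $g(v)-1-\delta_{0,n(v)}$ at the others. Call these strata \emph{reduced}. For a reduced stratum of degree $N-i$, the numbers $c(v)=2g(v)-3+n(v)-\deg\gamma_v$ satisfy
\begin{equation}\label{star}
\sum_vc(v)=i,\qquad c(v)\geq\begin{cases}n(v)-3&g(v)=0,\\ g(v)-2+\max(n(v),1)&g(v)>0.\end{cases}
\end{equation}
Set $\Q^i_{g,n}=\R^{N-i}(\M_{g,n}^{\ct})/\im\varphi_*$. All asymptotic notation refers to $n\to\infty$.

\begin{lem}\label{Qlemma}
We have $\Q^i_{g,n}=0$ for $g>2i\geq2$. Moreover, $\dim\Q^3_{6,n}=O(1)$ and $\dim\Q^3_{5,n}=O(n^2)$.
\end{lem}
\begin{proof}
Every vertex not of type $(1,1)$ has $c(v)\geq g(v)/2$, which proves the first claim. Let $i=3$, and list the vertices not of type $(0,3)$ in a reduced stratum without elliptic tails. For $g=6$ they are three leaves of type $(2,1)$. For $g=5$ they are either $(2,1),(3,1)$ or $(2,1),(2,1),(1,2)$. By the WDVV relation, the first two lists contribute spaces of bounded dimension.

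For the last list, fix the decorations, and let $X$ consist of the markings and the two leaves. By WDVV, the class depends only on the subset $A\subset X$ lying on one side of the genus $1$ vertex. Call it $f(A)$. Modulo elliptic tails, Getzler's relation \cite{Getzler} reads
\[
f(A\cup B\cup C)=f(A\cup B)+f(A\cup C)+f(B\cup C)-f(A)-f(B)-f(C)
\]
for disjoint nonempty $A,B,C$ that do not cover $X$. Thus the $f(A)$ with $|A|\leq2$ span.
\end{proof}

\section{Relations among boundary classes}\label{boundary}
Call an edge \emph{inner} if neither endpoint has type $(1,1)$, and call a tree or boundary divisor inner if all its edges are. Let $\S_{\inn}\subset\S$ be spanned by the strata with at least one inner edge. Let $\I_{\inn}\subset\I\cap\S_{\inn}$ be spanned by the relations obtained by inserting some $\Omega$ into a tree with an inner edge.

Fix a space $\M_{h,m}^{\ct}$ and a degree $d$. For $1\leq q\leq d$, set
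\[
\G_q=\bigoplus_\Gamma\big(\R_{\FZ}^{d-q}(\M_\Gamma^{\ct})\otimes\det E(\Gamma)\big)^{\Aut\Gamma},
\]
where $\Gamma$ runs over the inner trees with $q$ edges. These spaces form a complex with differential $(\partial y)_\Gamma=\sum_D\xi_{D*}y_D$, the sum being over the inner boundary divisors $D$ of the factors of $\M_\Gamma^{\ct}$. The same complex formed with $\S$ in place of $\R_{\FZ}$ resolves $\S_{\inn}$: each decorated tree contributes the chain complex of the simplex on its inner edges. Hence
\begin{equation}\label{coker}
\coker(\G_2\to\G_1)=\S^d_{\inn}/\I^d_{\inn}.
\end{equation}

We say that a sequence of $\ss_m$ representations has \emph{width at most $s$} if each embeds in a fixed number of copies of $(\qq^m)^{\otimes s}$. The part antisymmetric in three given points then has dimension $O(m^{s-2})$, because a basis tensor survives antisymmetrization only if it involves at least two of the three.

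\begin{lem}\label{genus2}
We have $\dim\gr^W_4\H^3(\M_{2,m})\leq\binom m3$. The representations
\[
\gr^W_6\H^4(\M_{2,m}),\qquad\H^2(\M_{1,m+1}),\qquad\gr_6^W\H^5(\M_{2,m}^{\ct})
\]
have width at most $4$.
\end{lem}
\begin{proof}
Let $F$ be the configuration space of $m$ points on a curve $C$. By \cite{Totaro}, $\gr^W\H^*(F)$ is the cohomology of $\H^*(C^m)[t_{jk}]$ modulo the Arnold relations and the relations $t_{jk}v_j=t_{jk}v_k$ for $v\in\H^*(C)$. Here $t_{jk}$ has degree $1$ and weight $2$, and its differential is the diagonal $p_j+p_k+\omega_{jk}$, with $p$ the point class and $\omega\in\H^1\otimes\H^1$. The degree $q$ part of this algebra has width at most $2q$, and involves only symplectic representations $\V_\lambda$ with $|\lambda|\leq q$. The Leray spectral sequence now gives the claim in genus $1$.

In genus $2$ we have $\H^1(\M_2^{\ct},\V_\lambda)=0$ for all $\lambda$ \cite{PetersenA2}. For $0<|\lambda|\leq3$, the system $\V_\lambda$ has no invariants on the boundary $\Sym^2\M_{1,1}$, so $\H^1(\M_2,\V_\lambda)=0$. Also, $\M_2$ is rationally acyclic and odd local systems have no cohomology. For the claims about $\M_{2,m}$, it is therefore enough to treat the $\Sp_4$ invariants in Totaro's complex.

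The invariants are spanned by monomials in $t,\omega,p$. We view a monomial as a diagram on its \emph{support}, the set of indices involved. Invariant theory imposes no relations on diagrams with at most two factors $\omega$. The weight of a connected diagram is at least its size. Equality holds only for the \emph{pairs} $t_{jk}$ and $\omega_{jk}$, and the difference is $1$ only for $p_j$, $t_{jk}\omega_{kl}$, and $t_{jk}t_{kl}$.

Filter by the size of the support and then by the number of pair components. In the associated graded complex, each pair component splits off an acyclic tensor factor $t_{jk}\mapsto\omega_{jk}$. In weight $6$ and degree $4$, every diagram with support of size at least $5$ has a pair component. The cohomology there has width at most $4$. In weight $4$ and degree $3$, the diagrams without pairs are $t_{jk}p_j$, which maps to $p_jp_k$, and three diagrams $t_{jk}\omega_{kl}$ for each triple. The two dimensional span of the $t_{jk}t_{kl}$ injects into the span of these three. At most $\binom m3$ classes remain.

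Finally, \cite[Theorem 2.1]{Petersen} gives
\[
\H^5(\M_{2,m}^{\ct})=\bigoplus_{p+q=5}\H^p(\M_2^{\ct},A^q)\oplus\H^p(\Sym^2\M_{1,1},B^q),
\]
where $A^q$ and $B^q$ are sums of Tate twists of symplectic local systems, pure of weight $q$. Only even $q$ contribute. Among the first summands, only $\H^3(\M_2^{\ct},A^2)$ can be nonzero. The constant part of $A^2$ contributes nothing, and the rest lies in $\binom m2$ copies of $\V_1^{\otimes2}$, so this group has width at most $2$. Among the second summands, only $\H^1(\Sym^2\M_{1,1},B^4)$ can be nonzero. By Eichler--Shimura, its weights are $5$ or at least $8$.
\end{proof}

\begin{lem}\label{degree2}
Assume $\K^2=0$. Let $d=2$ and $h\geq2$, and let $y\in\G_1$ map to zero in $\R^2_{\FZ}(\M_{h,m}^{\ct})$. If $h=2$, assume that the components of $y$ at genus $2$ vertices are combinations of boundary divisors. Then $y\in\partial\G_2$.
\end{lem}
\begin{proof}
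Lift $y$ to $\widetilde y\in\I\cap\S_{\inn}$. We first show that $\widetilde y\in\I_{\inn}+\varphi_*\I^1$.

For $h\geq3$, it suffices to show that the relations $\Omega^2_h(a;\sigma)$ of the correct parity are independent modulo boundary strata. By \eqref{range}, their number is $2+m+\binom m2$, $1+m$, and $1$ for $h=3,4,5$, and $0$ for $h\geq6$. They span all relations among the $2+2m+\binom m2$ monomials of degree $2$ on $\M_{h,m}$, because $\K^2=0$ and divisor classes on the boundary are tautological. For $h=3$, independence follows from $\dim\R^2(\M_{3,m})=m$ \cite{BSZ}. For $h=4$, the equalities $\dim\R^2(\M_4)=1$ and $\dim\R^2(\M_{4,1})=2$ \cite{PTY} give $1+m$ independent relations by pullback. For $h=5$, the coefficient of $\kappa_1^2$ in \eqref{formula} is nonzero.

Let $h=2$. Consider the relations supported on the boundary, modulo $\I_{\inn}+\varphi_*\I^1$. They form the weight $4$ part of $E_2^{-1,4}=E_\infty^{-1,4}$ in the Gysin spectral sequence of $\M_{2,m}\subset\M_{2,m}^{\ct}$. By Lemma \ref{genus2}, this space has dimension at most $\binom m3$.

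For each triple $j<k<l$, it contains the pullback of the Belorousski--Pandharipande relation \cite{BP}. Each triple also defines a functional on it: eliminate $\kappa_1$, and take the coefficient of $\psi_l$ on the divisor $\delta_{0,\{j,k\}}$. This functional is nonzero on the relation of the same triple and zero on the others. The functionals therefore separate the space. They vanish on $\widetilde y$ by hypothesis.

In both cases, $\widetilde y\equiv\varphi_*r$ modulo $\I_{\inn}$ for some $r\in\I^1_{h-1,m+1}$. Since $\varphi_*r\in\S_{\inn}$, the relation $r$ involves only boundary divisors. These are independent, so $r=0$. Now apply \eqref{coker}.
\end{proof}

\begin{prop}\label{gysin}
\leavevmode
\begin{enumerate}
\item If $h\geq1$ and $d\geq2$, then $\G_d\to\G_{d-1}$ is injective.
\item Assume $\K^2=0$ and let $d=3$. The homology at $\G_2$ vanishes for $h\geq3$, and has width at most $4$ for $h=2$.
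\end{enumerate}
\end{prop}
\begin{proof}
Call an edge \emph{good} if it meets a vertex of positive genus. Contracting a good edge produces a vertex whose boundary divisors are independent. Every tree occurring in (1) has a good edge, which proves (1).

Let $h=2$, and let $\mathcal U\subset\M_{2,m}^{\ct}$ be the complement of the inner divisors. The homology at $\G_2$ is the weight $6$ part of $E_2^{-2,6}$ in the Gysin spectral sequence of $\mathcal U$. The only remaining differential goes to a quotient of $\H^5(\M_{2,m}^{\ct})$, and its kernel is a subquotient of $\H^4(\mathcal U)$. Stratifying $\mathcal U$ by the number of elliptic tails bounds $\H^4(\mathcal U)$ by $\H^4(\M_{2,m})$, $\H^2(\M_{1,m+1})(-1)$, and a trivial representation. Lemma \ref{genus2} gives the claim.

Let $h\geq3$, and let $y\in\G_2$ be a cycle. Write $y_\Gamma=\sum_vy_{\Gamma,v}$, where $y_{\Gamma,v}$ is a divisor class at the vertex $v$. For each one edge tree with vertices $v,u$, the components of $\partial y$ of bidegrees $(1,1)$ and $(0,2)$ give
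\begin{equation}\label{cycle}
\sum_{D\text{ at }v}[D]\otimes y_{D,u}+\sum_{D\text{ at }u}y_{D,v}\otimes[D]=0,\qquad\sum_{D\text{ at }u}\xi_{D*}(y_D-y_{D,v})=0.
\end{equation}

\emph{Step 1: each $y_{\Gamma,v}$ is a combination of inner divisors.} This is automatic if $g(v)=0$. If $v$ is an end of $\Gamma$ and $g(v)<h$, it follows from the first equation in \eqref{cycle}. If $v$ and a neighbor have total genus at least $3$, it follows from the second equation and Lemma \ref{degree2}. What remains is the middle vertex of a chain of three genus $1$ vertices. All genus $2$ vertices have already been treated, so the genus $2$ case of Lemma \ref{degree2} applies to it.

\emph{Step 2: vertices of positive genus.} Let $T$ be an inner tree with three edges and let $e$ be a good edge. Let $c(T,e)$ be the coefficient of the divisor $T$ in $y_{T/e}$, with the sign chosen so that $y=\partial c$ would give $c(T,e)=c_T$. We claim that $c(T,e)=c(T,e')$ for any two good edges.

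If $e$ and $e'$ are disjoint, this is the first equation in \eqref{cycle}. If they contract to a single vertex of genus at least $2$, it follows from Lemma \ref{degree2}. If they contract to a single vertex of genus $1$, then the third edge meets a vertex of genus at least $2$, and both $e$ and $e'$ can be compared with it. Subtracting $\partial c$, we may assume $y_{\Gamma,v}=0$ whenever $g(v)>0$.

\emph{Step 3: vertices of genus $0$.} Let $v\in\Gamma$ have genus $0$. Choose an edge $e$ at a vertex of maximal genus, and contract it to a vertex $u$. If $v$ is not an endpoint of $e$, the first equation in \eqref{cycle} gives $y_{\Gamma,v}=0$. Otherwise $g(u)\geq2$, and by Lemma \ref{degree2} the classes in the second equation at $u$ have the form $\partial c'$. Every two edge degeneration of $u$ has a good edge, so Step 2 forces $c'=0$. Again $y_{\Gamma,v}=0$.
\end{proof}

\section{The elliptic tail complex}\label{tails}
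Let $\mathsf M=(\mathsf M_{g,n})$ be a subquotient of $\S^d$ compatible with $\varphi^*$ and with permutations of the markings. For $0\leq p\leq g$, let $C^p_{g,n}(\mathsf M)\subset\mathsf M_{g-p,n+p}$ be the subspace antisymmetric in the last $p$ markings, which we call $x_1,\dots,x_p$. Applying $\varphi^*$ and antisymmetrizing defines a differential $\mathrm d$. We write $H^p_{g,n}(\mathsf M)$ for the cohomology. The first three terms for $\mathsf M=\R^1$ form the complex used in \cite[Section 4]{CLS}. Put
\[
\epsilon^i_g(n)=\dim H^1_{g,n}(\R^i_{\FZ})+\dim\Q^i_{g,n}.
\]

\begin{prop}\label{epsilon}
We have $\epsilon^2_g=0$ for $g\geq5$. If $\K^2=0$, then
\[
\epsilon^3_5=O(n^2),\qquad\epsilon^3_6=O(1),\qquad\epsilon^3_7=O(1),\qquad\epsilon^3_g=0\quad\text{for }g\geq8.
\]
\end{prop}

Inner strata meet $\varphi$ transversally, so $\varphi^*$ preserves $\S_{\inn}$ and $\I_{\inn}$. Long exact sequences give
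\begin{equation}\label{three}
\dim H^p(\R^d_{\FZ})\leq\dim H^p(\S^d/\S^d_{\inn})+\dim H^{p+1}(\I^d/\I^d_{\inn})+\dim H^p(\S^d_{\inn}/\I^d_{\inn}).
\end{equation}
We bound the three terms in turn. For the first two we use the excess intersection formula
\begin{equation}\label{excess}
\varphi^*\varphi_*r=-\psi_xr+\varphi_*\varphi^*r,
\end{equation}
in which $x$ is the new marking and the last term involves two different tails.

\begin{lem}\label{koszul}
If $g\geq1$ and $g+n\geq d+3$, then $C^\bullet_{g,n}(\S^d/\S^d_{\inn})$ is acyclic.
\end{lem}
\begin{proof}
A stratum without inner edges is a central vertex with $j$ elliptic tails. The central vertex has dimension at least $d$, so no decoration vanishes for dimension reasons. Record a tail carrying $\psi^{a-1}$ at its central half-edge as $-z^a$, and a marking $x_k$ carrying $\psi^a$ as $z^a$. Then $C^p$ is the degree $d$ part of
\[
\qq[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]\otimes\bigoplus_{j\leq g-p}\Lambda^p(\qq[z])\otimes\Sym^j(z\qq[z]).
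\]
By \eqref{excess}, the differential has two parts. The part preserving $p+j$ is the Koszul differential of the inclusion $z\qq[z]\subset\qq[z]$. Its cohomology consists of one copy of the polynomial ring at $(p,j)=(0,0)$ and one at $(1,0)$. The other part is the exterior product with $z^0$, and it maps the first copy isomorphically to the second.
\end{proof}

\begin{lem}\label{relations}
For $d=1$, the group $H^p_{g,n}(\I^d/\I^d_{\inn})$ vanishes for all $p\geq2$. For $d=2$ and $g\geq5$, it vanishes for $p=2$. For $d=3$ and $p=2$, its dimension is $O(n^2)$ if $g=5$, is $O(1)$ if $g=6,7$, and is $0$ if $g\geq8$.
\end{lem}
\begin{proof}
The space $C^p$ is spanned by the antisymmetrizations of the classes $\varphi_*^j\Omega^{d-j}_{g-p-j}(a;\sigma)$ in which the entries of $a$ at $x_1,\dots,x_p$ are distinct. We claim that for $p\geq2$, those with $j\geq1$ span modulo coboundaries.

Consider a generator with $j=0$. If one of its $p$ entries is at least $3$, say the last, then it equals $\psi_{x_p}r$ for a relation $r$. By \eqref{excess}, it agrees with a multiple of $\mathrm d\varphi_*r$ up to terms with $j\geq1$. Otherwise $p=2$ and the entries are $0$ and $1$. Let $a$ now denote the first $n$ entries. Condition \eqref{range} is the same for $\Omega^d_{g-2}(a,0,1;\sigma)$ and for $\Omega^d_{g-1}(a,0;\sigma)$. By \eqref{restrict} and induction on the length of $\sigma$, the antisymmetrization of the former is a coboundary. This proves the claim.

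There are no relations of degree $0$, so the case $d=1$ follows. For $p=2$, the remaining generators satisfy
\[
1\leq j\leq d-1,\qquad a_{x_1}+a_{x_2}\geq1,\qquad|a|+|\sigma|\leq3d-2j-g+1.
\]
There are none if $d=2$ and $g\geq5$, or if $d=3$ and $g\geq8$. For $d=3$ and $5\leq g\leq7$, there are $O(n^{7-g})$.

It remains to improve the bound for $g=6$. Here there are $n+2$ generators, and $n$ of them come from $\varphi_*\Omega^2_3(e_s+e_{x_1})$ for $1\leq s\leq n$, where $e$ denotes a unit vector. By \eqref{restrict} and \eqref{excess}, their differentials are, up to a nonzero constant,
\[
\Theta_s=\sum_{\rho\in\ss_3}\sgn(\rho)\,\psi_{x_{\rho(3)}}\,\Omega^2_3(e_s+e_{x_{\rho(1)}})\in\S^3_{3,n+3}.
\]
It suffices to show that the $\Theta_s$ span a space of dimension at least $n-1$ modulo $\I_{\inn}$.

Fix $1\leq k\leq n$. Consider the strata whose only inner edge cuts off a genus $1$ part with markings $k,x_2$. Their coefficients form a class on the product of the genus $2$ and genus $1$ factors, which we take modulo inner strata and $3$-spin relations. This construction kills $\I_{\inn}$. Let $\delta$ denote the elliptic tail divisor on either factor. By \cite[Theorem 2.2]{AC}, on the genus $1$ factor every $\psi$ class equals $\delta$, and $\kappa_1=2\delta$. On the genus $2$ factor, $\delta$ and the $\psi$ classes form a basis in degree $1$, and $\kappa_1$ is the sum of all the $\psi$ classes plus $\frac75\delta$. Let $\ell_k$ be the coefficient of $\psi_{x_3}\otimes\delta$.

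Let $a=e_s+e_t$, and suppose $c$ of the markings $s,t$ lie on the genus $1$ factor. By \eqref{formula}, the class attached to $\Omega^2_3(a)$ is the coefficient of $\zeta$ in
\[
(\zeta\zeta')^c\big[(60\zeta\zeta'-84)(\zeta Y+\zeta'Y')+(32760\zeta-27720\zeta')\psi+(32760\zeta'-27720\zeta)\psi'\big].
\]
Primes refer to the genus $1$ factor, and on each factor
\[
Y=60\kappa_1+\sum_j(144a_j-60)\psi_j-84\delta,
\]
with $j$ running over its markings. Thus $Y'=(144c-84)\delta$, and the coefficient of $\psi_{x_3}$ in $Y$ is $144a_{x_3}$. So $1\otimes\delta$ has coefficient $\mu_c$ and $\psi_{x_3}\otimes1$ has coefficient $a_{x_3}\nu_c$, where
\[
\mu_0=-32760,\quad\mu_1=27720,\quad\mu_2=-15480,\qquad\nu_0=-12096,\quad\nu_1=8640.
\]
Consequently,
\[
\ell_k(\Theta_k)=\mu_1-\mu_2+\nu_1=51840,\qquad\ell_k(\Theta_s)=\mu_0-\mu_1+\nu_0=-72576\quad(s\neq k).
\]
These two numbers differ, so the matrix $(\ell_k(\Theta_s))$ has rank at least $n-1$.
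\end{proof}

\begin{proof}[Proof of Proposition \ref{epsilon}]
It remains to bound the last term of \eqref{three}. By transversality, the spaces $C^p(\G_q)$ form a double complex. An inner tree of type $(g-p,n+p)$ determines one of type $(g,n)$: delete each $x_k$ and raise the genus of its vertex by one. Hence
\begin{equation}\label{tensor}
C^\bullet_{g,n}(\G_q)=\bigoplus_\Gamma\Big(\det E(\Gamma)\otimes\bigoplus_{\sum d_v=d-q}\ \bigotimes_vC^\bullet_{g(v),n(v)}(\R_{\FZ}^{d_v})\Big)^{\Aut\Gamma}.
\end{equation}
A factor with $d_v=0$ is the acyclic complex $\qq\to\qq$ if $g(v)>0$, and is $\qq$ in degree $0$ if $g(v)=0$. Note also that $H^0_{g,n}(\R^d_{\FZ})=0$ when $\K^d=0$ and $g>2d$, because a class killed by $\varphi^*$ is then invisible by Lemma \ref{Qlemma}.

For $d=1$ and $g\geq3$, the complex \eqref{tensor} is acyclic. By \eqref{three} and Lemmas \ref{koszul} and \ref{relations}, $C^\bullet_{g,n}(\R^1_{\FZ})$ is therefore acyclic for $g\geq3$ and $n\geq1$.

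Now let $g\geq5$ and $d\in\{2,3\}$. Every summand of \eqref{tensor} with all $d_v\leq1$ has an acyclic factor. Indeed, at most two vertices have $d_v=1$, and if they carry all the genus, one of them has genus at least $3$.

For $d=2$, it follows that $H^q(\G_q)=0$ for all $q$. For $d=3$, the only other summands without an acyclic factor are copies of $C^\bullet_{g,m}(\R^2_{\FZ})$ with $q=1$. So $H^q(\G_q)=0$ for all $q$ as soon as the case $d=2$ is proven.

Let $\mathsf Z_q$ be the homology of $\G_\bullet$ at $\G_q$. By \eqref{coker} and the two spectral sequences of the double complex,
\[
\dim H^1_{g,n}(\S^d_{\inn}/\I^d_{\inn})\leq\dim C^3_{g,n}(\mathsf Z_2)+\dim C^4_{g,n}(\mathsf Z_3).
\]
The terms on the right live in genus $g-3$ and $g-4$. By Proposition \ref{gysin}, they vanish unless $d=3$ and $g=5$, in which case they are $O(n^2)$. Combining this with \eqref{three} and Lemmas \ref{Qlemma}, \ref{koszul}, and \ref{relations} proves the case $d=2$ and then the case $d=3$.
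\end{proof}

\section{When the genus is large}\label{large}
The next argument uses that Euler classes of normal bundles are not zero divisors in large genus, as in Teleman's work \cite{Teleman}.

\begin{prop}\label{stable}
Let $i\geq2$, and suppose $\K^j=0$ for all $j<i$. Then $\K^i_{g,n}=0$ for $g>(i+1)(3i-1)$.
\end{prop}

If $h\geq3j$, then by \eqref{range} every element of $\I^j_{h,m}$ is supported on the boundary. A class in $\R^j_{\FZ}(\M_{h,m}^{\ct})$ therefore has a well defined \emph{interior part}, which is a polynomial in $\kappa$ and $\psi$ classes.

\begin{lem}\label{interior}
Under the hypothesis of Proposition \ref{stable}, if $h\geq3i$, then the interior part $f$ of any $\alpha\in\K^i_{h,m}$ is zero.
\end{lem}
\begin{proof}
For $0<j<i$, restrict $\alpha$ to a divisor with vertices of genera $3j$ and $h-3j$. The component of bidegree $(j,i-j)$ is invisible, hence zero. Modulo the $\psi$ classes at the node, its interior part is obtained from $f$ by substituting $\kappa_k\mapsto\kappa_k\otimes1+1\otimes\kappa_k$. Varying $j$ and the distribution of the markings, we find
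\[
f=a\kappa_i+\sum_pb_p\psi_p^i.
\]
After replacing $\alpha$ by $\pi^*\alpha$, we may assume $m\geq1$ and $b_m=-a$.

Put $j=h-2-i\geq1$, and pair $\alpha$ with $\lambda_{h-1}\psi_q^j\prod_p\psi_p$. No boundary stratum contributes: $\lambda_h\lambda_{h-1}$ kills those with two vertices of positive genus, and $\prod\psi_p$ kills those with a rational tail. For positive $k_p$ of the correct sum, we have \cite{GP,LiuXu}
\[
\int_{\Mb_{h,m}}\lambda_h\lambda_{h-1}\prod_p\psi_p^{k_p}=c_h\frac{(2h-3+m)!}{\prod_p(2k_p-1)!!},\qquad c_h\neq0.
\]
Set $A=1/((2i+1)!!(2j+1)!!)$ and $B=1/(2i+2j+1)!!$, so that $A>B$. For every $q$ we obtain
\[
A\Big((2h-2+m)a+\sum_pb_p\Big)=(A-B)b_q.
\]
Thus all $b_q$ equal $-a$, and then $((2h-1)A-B)a=0$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Call a vertex \emph{large} if its genus is at least $3i$. Every tree with at most $i$ edges has a large vertex. Relations of degree at most $i$ are never inserted at large vertices. So $\R^i_{\FZ}(\M_{g,n}^{\ct})$ is graded by the multiset of types of the large vertices.

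Suppose $0\neq\alpha\in\K^i_{g,n}$. Let $(h,m)$ be the lexicographically greatest type occurring in a nonzero homogeneous component of $\alpha$. Let $\Gamma$ be a tree with a central vertex of type $(h,m)$ that is adjacent to all other vertices. Pull $\alpha$ back to $\M_\Gamma^{\ct}$ and take the interior part at the center.

Contracting an edge at a vertex increases its type. By maximality, the contributions come only from identifying the center with a vertex of type $(h,m)$ in a term of $\alpha$. The result is $\prod_e(-\psi_e-\psi_e')\cdot\alpha_\Gamma$, where $\alpha_\Gamma$ is the sum over all such identifications. If $\alpha_\Gamma\neq0$, the part of this product of highest degree at the center is nonzero, and that degree is positive. But the components of central degree strictly between $0$ and $i$ vanish by hypothesis, and the component of central degree $i$ vanishes by Lemma \ref{interior}. So $\alpha_\Gamma=0$ for every $\Gamma$.

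On the other hand, $\sum_\Gamma\xi_{\Gamma*}\alpha_\Gamma/|\Aut\Gamma|$ is obtained from $\alpha$ by multiplying each homogeneous component by its number of vertices of type $(h,m)$. This class is nonzero, a contradiction.
\end{proof}

\section{When there are many markings}\label{markings}
Let $g\geq2$, and let $\V$ be the standard symplectic local system on $\M_g^{\ct}$. Write $\overline\psi_j$ for the pullback of $\psi$ from $\M_{g,1}^{\ct}$ along the $j$th marking. We use a compact type version of the projectors in \cite{PTY}.

Twisting $(2g-2)p-K$ to multidegree zero defines an Abel--Jacobi map from $\M_{g,1}^{\ct}$ to the universal Jacobian. Let $\bb\in\R^1(\M_{g,2}^{\ct})$ be the pullback of the Poincar\'e class, scaled so that
\begin{equation}\label{b}
\bb=\delta_{0,\{1,2\}}+(\text{a combination of $\overline\psi_1$, $\overline\psi_2$, $\lambda_1$, and the other boundary divisors}).
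\end{equation}
It has degree zero on every component of every fiber of $\pi_1$ and $\pi_2$. Define
\[
\Pi_j\alpha=\pi_{j*}(\bb_{jj'}\cdot\pi_{j'}^*\alpha),
\]
where $j'$ is a new marking that is afterwards renamed $j$. These operators commute and act on $\R^*_{\FZ}$, $\R^*$, and $\H^*$. Put $\Pi_J=\prod_{j\in J}\Pi_j$ and $\Pi=\Pi_{\{1,\dots,n\}}$.

The Poincar\'e class has weight one in each variable under multiplication by integers. So in cohomology, $\Pi_J$ factors through the cohomology of $\V^{\otimes J}[-|J|]$ on the space obtained by forgetting $J$. This remains true over each boundary stratum of that space. On a smooth fiber, $\Pi_J$ is the K\"unneth projector onto $\H^1(C)^{\otimes J}$. In particular, $\Pi$ is a self-adjoint projector with image $\H^{*-n}(\M_g^{\ct},\V^{\otimes n})$.

Call a nonzero element of $\K^i_{g,n}$ \emph{minimal} if $\K^{i'}_{g',n'}=0$ for all lexicographically smaller triples $(i',g',n')$. Define minimal elements of $\L^i_{g,n}$ in the same way.

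\begin{lem}\label{minimal}
Let $\alpha$ be a minimal element of $\K^i_{g,m}$ or $\L^i_{g,m}$.
\begin{enumerate}
\item We have $\Pi_j\alpha=\alpha$ and $\pi_{j*}\pi_{k*}(\bb_{jk}\alpha)=0$ for all markings $j\neq k$.
\item For all $n$, the space $\K^i_{g,n}$, respectively $\L^i_{g,n}$, has dimension at least $\binom nm$.
\end{enumerate}
\end{lem}
\begin{proof}
The classes $\pi_{j*}\alpha$, $\pi_{j*}(\overline\psi_j\alpha)$, and $\pi_{j*}\pi_{k*}(\bb_{jk}\alpha)$ are invisible, as are the restrictions of $\alpha$ to the boundary divisors. They all vanish by minimality. When we expand $\Pi_j\alpha$ using \eqref{b}, only $\delta_{0,\{j,j'\}}$ contributes, and it gives $\alpha$.

For an $m$ element subset $A\subset\{1,\dots,n\}$, let $\rho_A$ forget the markings outside $A$, and put $\Psi_A=\prod_{j\notin A}\overline\psi_j$. By the vanishings above, both $\rho_{B*}(\Psi_B\rho_A^*\alpha)$ and $\rho_{B*}(\Psi_A\rho_A^*\alpha)$ are zero for $A\neq B$. For $A=B$ they equal $(2g-2)^{n-m}\alpha$. Thus the classes $\rho_A^*\alpha$ are independent, and so are the classes $\Psi_A\rho_A^*\alpha$.
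\end{proof}

\begin{lem}\label{free}
The space $\Pi\R^i_{\FZ}(\M_{g,n}^{\ct})$ is zero if $n>2i$. If $n=2i$, it is spanned by the classes $\Pi\delta_M$, where $M$ is a perfect matching of the markings and $\delta_M$ is the stratum with a rational tail for each pair.
\end{lem}
\begin{proof}
Suppose the marking $j$ lies on a vertex not of type $(0,3)$, and the decoration there is pulled back under $\pi_j$. Then $\Pi_j$ kills the stratum, because $\bb$ has degree zero on the corresponding component.

At each vertex, replace the generators $\kappa_k$ by $\kappa_k-\sum\psi^k$, where the sum is over its half-edges. A monomial not involving $\psi_j$ is then pulled back under $\pi_j$, modulo strata with more edges. By descending induction on the number of edges, we need only consider strata in which each marking carries a $\psi$ class or lies on a vertex of type $(0,3)$. Such a stratum with $e$ edges has at most $e$ vertices of type $(0,3)$, so $n\leq2e+(i-e)\leq2i$. Equality holds only for the $\delta_M$.
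\end{proof}

\section{Proof of Theorems \ref{perfect}, \ref{four}, and \ref{pixton}}\label{proofs}
\subsection{The kernel in low degree}
\begin{prop}\label{Kzero}
We have $\K^i=0$ for $i\leq3$.
\end{prop}
\begin{proof}
Let $\alpha\in\K^i_{g,m}$ be minimal with $i\leq3$. By Theorem \ref{known}, $i\geq2$ and $g\geq2$. If $i=3$, then $\K^2=0$, so Proposition \ref{epsilon} applies.

Suppose $g\leq3$. Lemmas \ref{minimal} and \ref{free} and Theorem \ref{known} leave only $(i,g,m)=(3,3,6)$, with $\alpha=\sum c_M\Pi\delta_M$. On a smooth fiber over $\M_3$, the class $\alpha$ restricts to the invariant tensor $\sum c_M\omega_M\in\H^1(C)^{\otimes6}$, where $\omega_M$ is the product of symplectic forms given by $M$. This tensor is traceless by Lemma \ref{minimal}, hence zero. The fifteen $\omega_M$ are independent for $\Sp_6$, so $\alpha=0$, a contradiction.

Suppose $g\geq4$. We bound $\K^i_{g,n}$ by extending its elements to higher genus. Fix $n$. For $h\geq g$, let $X_h$ be the space of sequences $(\alpha_g,\dots,\alpha_h)$ with
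\[
\alpha_k\in\K^i_{k,n},\qquad\varphi^*\alpha_k=\pi^*\alpha_{k-1},
\]
where $\alpha_{g-1}=0$. Minimality gives $X_g=\K^i_{g,n}$. Proposition \ref{stable} and the injectivity of $\pi^*$ give $X_h=0$ for large $h$.

For a sequence in $X_h$, the class $\varphi^*\pi^*\alpha_h=\pi^*\pi^*\alpha_{h-1}$ is symmetric in its last two markings. So $\pi^*\alpha_h$ is a cocycle in $C^1_{h+1,n}(\K^i)$, and the sequence extends exactly when this cocycle is a coboundary. Moreover, $H^0_{h+1,n}(\R^i_{\FZ}/\K^i)$ embeds in the dual of $\Q^i_{h+1,n}$. The long exact sequence gives
\[
\dim X_h-\dim X_{h+1}\leq\dim H^1_{h+1,n}(\K^i)\leq\epsilon^i_{h+1}(n).
\]
Therefore $\dim\K^i_{g,n}\leq\sum_{h>g}\epsilon^i_h(n)$. By Proposition \ref{epsilon} and Lemma \ref{minimal}, we must have $i=3$, and either $g=4$ and $m\leq2$, or $g\in\{5,6\}$ and $m=0$. Theorem \ref{known} excludes these cases.
\end{proof}

\begin{proof}[Proof of Theorems \ref{four} and \ref{pixton}]
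Propositions \ref{stable} and \ref{Kzero} give $\K^4_{g,n}=0$ for $g\geq56$. The pairing factors through cohomology, so $\R^i_{\FZ}\to\RH^{2i}$ is injective whenever $\K^i_{g,n}=0$. This proves Theorem \ref{pixton} and the first part of Theorem \ref{four}.

For the second part, take a nonzero invisible class in $\R^4(\M_{g,n}^{\ct})$ with $(g,n)$ lexicographically minimal. Then $2\leq g\leq55$. The proof of Lemma \ref{minimal} shows that the class is fixed by $\Pi$, so $n\leq8$ by Lemma \ref{free}.
\end{proof}

\subsection{The kernel in high degree}
To prove Theorem \ref{perfect}, it remains to show that $\L^i=0$ for $i\leq3$. The statement in cohomology then follows from \cite[Proposition 8]{CLS}. For the rest of this section, suppose that $\alpha\in\L^i_{g,m}$ is minimal with $i\leq3$. Again $i\geq2$ and $g\geq2$.

\subsubsection{Genus at least $5$}
We follow the duality argument of \cite[Section 4]{CLS}. By minimality and Proposition \ref{Kzero}, the pairings in codimension $i$ are perfect in genus $g-1$ and $g-2$. A class $\varphi_*z$ is invisible exactly when $z\in(\im\varphi^*)^\perp$. The subspace $(\ker\mathrm d)^\perp$ is the image of the transpose of $\mathrm d:C^1\to C^2$. It is killed by $\varphi_*$, since the order in which two tails are attached does not matter. Hence
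\[
\dim\L^i_{g,n}\leq\dim H^1_{g,n}(\R^i_{\FZ})+\dim\Q^i_{g,n}=\epsilon^i_g(n)
\]
for all $n$. By Proposition \ref{epsilon} and Lemma \ref{minimal}, either $g=5$ and $m\leq2$, or $g\in\{6,7\}$ and $m=0$. Theorem \ref{known} excludes these cases. Thus $g\leq4$.

\subsubsection{Bounding the number of markings}
Let $J$ be a set of more than $2i$ markings. Let $\Gamma$ be a boundary divisor that maps to a boundary divisor $\overline\Gamma$ when $J$ is forgotten. We claim that $\Pi_J$ kills every tautological class $\xi_{\Gamma*}z$ of degree $N-i$.

By base change, $\Pi_J\xi_{\Gamma*}z=\sum\xi_{\Gamma'*}z_{\Gamma'}$, summed over the divisors $\Gamma'$ above $\overline\Gamma$. Here $z_{\Gamma'}$ is the image of $z$ under the tautological correspondence $\prod_{j\in J}\bb_{jj'}$. On $\H^{2i}$, the transposed correspondence factors through $\H^{2i-|J|}(\M^{\ct}_{\overline\Gamma},\V^{\otimes J})=0$. So $z_{\Gamma'}$ is invisible, and it vanishes by minimality.

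Suppose $m\geq9$. By \eqref{star}, $\alpha$ is a sum of classes $\xi_{\Gamma*}z$. The claim applies to each of them, with $J$ the complement of two markings, chosen on the rational vertex if there is one. So $\alpha=\Pi\alpha=0$.

Suppose $g=4$ and $m\geq7$. By \eqref{star}, reduced strata with a genus $4$ vertex occur only for $i=3$. Their sum is obtained from a class $\gamma\in\R^3(\M_{4,1}^{\ct})$ by attaching a trivalent rational tree. Pairing $\alpha$ with $\lambda_3$ gives $\int\gamma\lambda_3\lambda_4=0$. Thus $\gamma$ restricts to zero in $\R^3(\M_{4,1})\cong\qq$ \cite{PTY}, and it is a combination of boundary strata by \cite{CL}. So $\alpha$ is a sum of strata lying over the boundary of $\M_4^{\ct}$. The claim, with $J$ the set of all markings, gives $\alpha=0$.

We are left with
\[
(g,m)=(2,7),\ (2,8),\ (3,6),\ (3,7),\ (3,8),\ (4,4),\ (4,5),\ (4,6).
\]
Put $k=2i-m$. Then $k\leq g-3$, except that $k=2$ when $(i,g,m)=(3,4,4)$.

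\subsubsection{Passing to local systems}
We use two results.
\begin{itemize}
\item The Chow and cohomology rings of $\Mb_{h,n}$ are isomorphic and tautological for $h=1$ and $n\leq10$, for $h=2$ and $n\leq9$, and for $h\geq3$ and $2h+n\leq14$; see \cite{CL}. The even cohomology of $\Mb_{2,10}$ is tautological \cite{Petersen}.
\item For $2\leq h\leq4$, the tautological cohomology of $\M_h$ with symplectic coefficients vanishes above degree $2h-4$. For $h=3$, it is spanned by $1$, $\lambda_1$, and one class $\phi\in\H^1(\M_3,\V_{111})$ \cite{PTY}.
\end{itemize}
By the first result and excision, $\R^*(\M_{g,m}^{\ct})$ maps isomorphically onto the pure part of the cohomology in the eight remaining cases. The pure cohomology of all the boundary strata is tautological too.

Let $\U\subset\V^{\otimes m}$ be the traceless tensors, and let $\P^j(\,\cdot\,)$ be the pure part of $\H^j(\,\cdot\,,\U)$. By Lemma \ref{minimal}, $\alpha\in\P^{4g-6-k}(\M_g^{\ct})$. Since $4g-6-k>2g-4$, it vanishes on $\M_g$. So $\alpha$ is a sum of pushforwards of pure classes from the boundary divisors.

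Choose a linear functional $w$ on $\P^{4g-6-k}(\M_g^{\ct})$ with $w(\alpha)\neq0$. Let $\Gamma$ be an unmarked tree with at least one edge. On $\M_\Gamma^{\ct}$, the system $\V^{\otimes m}$ splits according to the distributions of the markings among the vertices of positive genus. The cohomology of each piece is cut out of that of a marked stratum by the projectors $\Pi$ at the vertices; in genus $1$ we use a node as the origin. By Theorem \ref{perfect} in lower genus, the $\lambda_g$ pairing between $\P^k(\M_\Gamma^{\ct})$ and the complementary pure group is perfect.

Thus $w\circ\xi_{\Gamma*}$ is given by pairing with a unique class $w_\Gamma\in\P^k(\M_\Gamma^{\ct})$. By uniqueness, these classes are compatible with restrictions and automorphisms. Suppose they are the restrictions of one class $y\in\P^k(\M_g^{\ct})$, at least on divisors that support $\alpha$. Then $y$ is tautological and pairs nontrivially with $\alpha$, a contradiction. It remains to find $y$.

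\subsubsection{The case $k\leq g-3$}
There is nothing to prove for $k<0$, so let $k\in\{0,1\}$. Let $\mathcal Z=\M_g^{\ct}\smallsetminus\M_g$. The $w_\Gamma$ define an element of $E_2^{0,k}$ in the Mayer--Vietoris spectral sequence for $\H^*(\mathcal Z,\U)$. The only possible further differential is $E_2^{0,1}\to E_2^{2,0}$, which vanishes for weight reasons.

By Looijenga's theorem \cite{Looijenga}, the complex of separating curves in genus $g$ is $(g-3)$-connected. Hence $\H^j(\M_g^{\ct},\mathcal Z;\U)=0$ for $j\leq g-2$, and our class extends to $\M_g^{\ct}$. By strictness, the extension can be taken pure. This gives $y$.

\subsubsection{The case $g=m=4$ and $k=2$}
The pure cohomology of $\M_{2,1}\times\M_{2,1}$ with coefficients in $\U$ vanishes above degree $4$. So $\alpha\in\P^8(\M_4^{\ct})$ is pushed forward from the single divisor $\M_{3,1}^{\ct}\times\M_{1,1}$. Let $w_1$ be the class attached to this divisor. We show that it is a restriction.

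Let $E$ be the elliptic tail, attached at the point $x$. Write $V_Y$ and $\omega_Y$ for the first cohomology and the symplectic form of a subcurve $Y$, and $U$ for the fiber of $\U$. Let $\eta\in\H^1(\M_{3,1}^{\ct},\V)$ be the Abel--Jacobi class of $4x-K$, and extend $\phi$ to $\M_3^{\ct}$. The Leray decomposition for $\M_{3,1}\to\M_3$ and the result of \cite{PTY} give
\[
w_1=\psi_x\,u_0+\lambda_1\,u_1+f(\eta\otimes\phi)+\delta_{1,\emptyset}\,u'+\delta_{1,\{x\}}\,u''.
\]
Here $u_0,u_1\in U$ are invariant under $\Sp_6\times\Sp_2$, and $u',u''$ are invariant under $\Sp_4\times\Sp_2\times\Sp_2$. The map $f$ is $\Sp_6$ equivariant, from $V_1\otimes V_{111}=V_{211}\oplus V_{11}$ to the $\Sp(V_E)$ invariants of $U$. Subtracting a multiple of the restriction of $\delta_1u_0$, we may assume $u_0=0$.

Attach a second tail $E'$ at a point $x'$. The restriction of $w_1$ to $\M_{2,2}^{\ct}\times\M_{1,1}^2$ is invariant under the involution $\tau$ exchanging $(x,E)$ and $(x',E')$. Restrict further to $C\times C$, for a fixed smooth curve $C$ of genus $2$. Let $a,a'\in\H^1(C\times C,V_C)$ be the canonical classes of the two factors, let $\Delta$ be the diagonal, and let $K'$ be the canonical divisor of the second factor. Then $\lambda_1\mapsto0$ and
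\[
\eta\mapsto4a-2a',\qquad\phi\mapsto c\,a'\wedge(\omega_{E'}-\omega_C),\qquad\delta_{1,\emptyset}\mapsto-K'-\Delta,\qquad\delta_{1,\{x\}}\mapsto\Delta.
\]
The formula for $\phi$, with $c\neq0$, is Johnson's computation of his homomorphism on bounding pair maps \cite{Johnson}.

View the $\H^1\otimes\H^1$ component as a bilinear map $\beta:V_C\times V_C\to U$. Invariance says that $\beta(v,v')=-\tau\beta(v',v)$. When $\langle v,v'\rangle=0$, the diagonal does not contribute, and $\beta(v,v')$ is a fixed nonzero multiple of
\begin{equation}\label{beta}
f\big(v\otimes(v'\wedge(\omega_{E'}-\omega_C))\big).
\end{equation}

First take $v=v'\neq0$. The argument of $f$ then lies in $V_{211}$. On this summand, $f$ is a combination of permutations of the four tensor factors. So \eqref{beta} is a tensor $t\in(V_C\oplus V_{E'})^{\otimes4}$ with $\tau t=-t$. This forces $t\in V_C^{\otimes4}$, where $\tau$ acts trivially. Hence $t=0$, and $f$ vanishes on $V_{211}$.

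Next take $v,v'$ independent. The argument of $f$ contracts to $\pm v\wedge v'\in V_{11}$, so $f(v\wedge v')$ is $\tau$ invariant. By invariant theory,
\[
f(\theta)=\sum_s\big(c_s\,\theta\otimes\omega+c_s'\,\theta\otimes\omega_E\big)\qquad(\theta\in V_{11}),
\]
where $s$ runs over the six placements of $\theta$, and $\omega$ is the symplectic form in genus $4$. Invariance under $\tau$ gives $c'_s=0$ for all $s$. A traceless combination of tensors $\theta\otimes\omega$ is zero. Hence $f=0$.

The restriction to $C\times C$ is now $\Delta(u''-u')-K'u'$. Its invariance gives $u'=0$ and $\tau u''=u''$. On $\M_{2,2}^{\ct}$ we are left with
\[
\lambda_1(u_1-\tau u_1)+\delta_{1,\{x\}}(\widetilde u-\tau\widetilde u)=0.
\]
The divisor here parametrizes chains $E,E_1,E_2,E'$ of elliptic curves, and $\widetilde u$ is $u''$ for the splitting $V_E\oplus V_{E_1}\oplus(V_{E_2}\oplus V_{E'})$.

Restrict to $\delta_{0,\{x,x'\}}$, which is disjoint from $\delta_{1,\{x\}}$ and on which $\lambda_1\neq0$. We get $u_1=\tau u_1$. So $u_1$ is invariant under two copies of $\Sp_6$ that generate $\Sp_8$, and being traceless, it vanishes. The divisor $\delta_{1,\{x\}}$ has nonzero self-intersection on $E_1\times E_2$, so also $\widetilde u=\tau\widetilde u$. Since $\tau$ reverses the chain, $u''$ is invariant under $\Sp_4\wr\ss_2$. It therefore defines a class $y=\delta_2u''\in\P^2(\M_4^{\ct})$, which restricts to $\delta_{1,\{x\}}u''=w_1$. This finishes the proof of Theorem \ref{perfect}.\qed

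\section{When the pairing is not perfect}\label{failure}
We now keep track of degrees in the operations used in \cite[Section 5]{CLS} to propagate invisible classes. It suffices to work in cohomology, since a nonzero invisible class lifts to one in Chow.

\begin{proof}[Proof of Theorem \ref{degrees}]
By Theorem \ref{perfect}, we need only produce a nonzero invisible class of codimension $N-i$ for each allowed $i\geq4$.

Let $2\leq g\leq6$. By \cite{Petersen} and \cite[Section 6]{CLS}, there is a nonzero invisible class in $\RH^{10}(\M^{\ct}_{g,12-2g})$, where $N=9$. The operators $\pi^*$ and $\psi_{n+1}\pi^*$ are injective and preserve invisibility. Applying them repeatedly reaches every codimension from $5$ to $N-4$.

Let $g\geq7$, and let $\alpha\in\RH^{10}(\M_6^{\ct})$ be nonzero and invisible. It restricts to zero on the boundary divisors, whose factors are Gorenstein by \cite[Theorem 2]{CLS}. Consider the gluing map $\xi:\M_{6,1}^{\ct}\times\M_{g-6,n+1}^{\ct}\to\M_{g,n}^{\ct}$. The second factor has socle degree $N-11$. Let $\psi'$ be its cotangent class at the node. For $0\leq j\leq N-11$, the class
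\[
\alpha_j=\xi_*(\pi^*\alpha\otimes\psi'^{\,j})
\]
is invisible of codimension $6+j$. To see that it is nonzero, apply $\xi^*$, push the first factor forward by $\pi$, and pair the second with $\psi'^{\,N-11-j}$.

The self-intersection term gives $-10\,\alpha\int\psi'^{\,N-11}\lambda_{g-6}$, which is nonzero by \cite{FPHodge}. In every other term there are two different unmarked subtrees of genus $6$. If they are disjoint and cut off by different edges, the first factor carries the class $1$, which $\pi_*$ kills. If they overlap, $\alpha$ is restricted to the boundary, where it vanishes. If they are the two sides of one edge, the second factor carries a multiple of $\pi^*\alpha$, which is invisible. Thus $\alpha_j\neq0$. These classes reach every codimension from $6$ to $N-5$, and $N-i$ lies in this range whenever $5\leq i\leq N/2$.
\end{proof}

\end{document}
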